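\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mom}[1]{\langle #1\rangle}

\title[Real mod-convergence]{Real mod-convergence:\\
Precise deviations without a strip and\\ large deviations of subgraph counts}
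\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray, M\'eliot and Nikeghbali computed an equivalent of $\PP[X_n\geq t_nx]$ when the Laplace transforms of the $X_n$ converge on a complex strip, modulo an infinitely divisible law. We extend their theorem to functionals of independent variables with summable second differences. Under a non-resonance condition on the first differences, convergence at real points is enough. No reference law is needed, and neither the interaction nor the tilt has to be small.\medskip

We then apply this result to the number of copies of a fixed graph in the Erd\H{o}s-R\'enyi graph $G(n,p)$, with $p$ fixed. We obtain, up to a factor $1+o(1)$, the probability of a deviation of the order of the mean. Such equivalents were known for relative deviations $o(n^{-1/2})$. For upper tails of regular graphs, our formula holds in the whole replica symmetric phase, its boundary curve excepted. It contains an explicit correction of order $n$ to the large deviation exponent.
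\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mod-convergence on the real line}
Let $(X_n)$ be real random variables, and let $\phi$ be a non-constant infinitely divisible law with Laplace transform $\E^{\eta(z)}$. In \cite{FMN13}, the sequence is said to converge mod-$\phi$, with parameters $t_n\to\infty$, if $\E^{-t_n\eta(z)}\,\EE[\E^{zX_n}]$ converges locally uniformly on a vertical strip containing $0$, to an analytic function $\psi$ without real zeros. The main theorem of that paper \cite[Theorems 3.4 and 4.3]{FMN13} extends the Bahadur-Rao estimate \cite{BR60}. If $\phi$ is non-lattice and $h>0$ lies in the strip, it reads
\begin{equation}\label{eq:FMN}
\PP[X_n\geq t_n\eta'(h)]=\frac{\E^{-t_n(h\eta'(h)-\eta(h))}}{h\sqrt{2\pi t_n\eta''(h)}}\,\psi(h)\,(1+o(1)).
\end{equation}
In the lattice case, the factor $1/h$ becomes $1/(1-\E^{-h})$.

The conclusion involves only real values of $\eta$ and $\psi$. The hypothesis, however, asks for an equivalent of $\EE[\E^{zX_n}]$ at complex points, where exponentially large cancellations occur. This is hard to check without an explicit generating function. In particular, for sums with a dependency graph, the results of \cite{FMN13} stop in the moderate regime. We shall work with the following weaker notion, and with a local version of it.

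\begin{definition}\label{def:real}
The sequence $(X_n)$ is \emph{real mod-convergent at $h$}, with parameters $t_n\to\infty$, if
$$\exp\big(-t_n\,\eta(z)-\sqrt{t_n}\,\eta_1(z)\big)\,\EE[\E^{zX_n}]\to\psi(z)$$
uniformly on a real neighbourhood of $h$. Here $\eta$ is any $C^2$ function with $\eta''(h)>0$, $\eta_1$ is $C^1$, and $\psi$ is continuous and positive.
\end{definition}

\subsection{Theoretical results}
We consider \emph{weakly interacting functionals}, which are functions of independent variables with bounded first differences and summable second differences (Definition \ref{def:weak}).
\begin{itemize}
\item We bound the Fourier transform of such a functional, under any bounded exponential tilt, in terms of its first differences (Proposition \ref{prop:fourier}).
\item If these differences are non-resonant, real mod-convergence yields precise deviations (Theorem \ref{thm:main} and Corollary \ref{cor:real}). Theorem \ref{thm:main} contains \eqref{eq:FMN}, and it treats moderate and large deviations together.
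\item For polynomials in the subgraph densities of a random graph, we expand the logarithm of the real Laplace transform to all orders in $1/n$, under a variational condition (Theorem \ref{thm:free}).
\end{itemize}

\begin{remark}
The closest abstract result that we know is that of Chaganty and Sethuraman \cite{CS93}. They do not need infinite divisibility, but they assume a control of the Laplace transform in a complex domain and the decay of the tilted Fourier transform. Here the first assumption is dropped and the second is proved. Deducing a local limit theorem from a central limit theorem for a Gibbs measure is an idea of Dobrushin and Tirozzi \cite{DT77}. Procacci and Scoppola \cite{PS23} do so at any temperature, for sums of spins with summable pair interactions. We need non-linear statistics, many-body interactions, and statistics that are nearly lattice. Our double integration by parts is related to the smoothing estimates of R\"ollin and Ross \cite{RR15}.
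\end{remark}

\subsection{Applications}
Let $H$ be a graph with $k$ vertices and $m$ edges, which is not a matching. Let $X_H$ be the number of its embeddings in $G(n,p)$. Write $n^{\downarrow k}=n(n-1)\cdots(n-k+1)$ and
$$I_p(r)=r\log\frac rp+(1-r)\log\frac{1-r}{1-p}.$$
It is pointed out after \cite[Theorem 10.1]{FMN13} that the methods of that paper do not reach $\PP[X_H\geq(1+\delta)\,\EE X_H]$ for fixed $\delta>0$. We prove in Theorem \ref{thm:graphs} that
$$\PP\big[X_H\geq n^{\downarrow k}r^m\big]=\frac{c+o(1)}{n}\,\exp\left(-\binom n2I_p(r)+n\,B_H(p,r)\right),$$
with $c=c(H,p,r)>0$ and $B_H$ explicit. This holds in the region of parameters found by Lubetzky and Zhao \cite{LZ15}, its boundary excepted. There is a similar statement for lower tails. As far as we know, only logarithmic estimates were available for fixed $r\neq p$. A detailed comparison is made in Section \ref{sec:graphs}.

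\subsection{Discussion on the hypotheses}
\begin{remark}[Non-resonance]
An arithmetic condition cannot be avoided: binomial variables satisfy Definition \ref{def:real}, but not the non-lattice formula \eqref{eq:FMN}. Subgraph counts are close to this obstruction, since their first differences are constant up to a relative error of about $n^{-1/2}$.
\end{remark}

\begin{remark}[Scope]
We only study the leading term of the probabilities, whereas \cite[Theorem 3.4]{FMN13} also gives lower order terms in the lattice case. For subgraph counts, we treat neither the phase boundary, nor the symmetry breaking phase, nor the case $p\to0$. The constant $c$ is given by a finite recursion and the integral of a rational function, and we do not put it in closed form.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weakly interacting functionals}
Let $x=(x_e)$ be a family of $N$ independent Bernoulli variables, whose parameters lie in a fixed compact subset of $(0,1)$. Let $\zeta$ be an arbitrary random element independent of $x$. For a function $\Phi(\zeta,x)$, we denote by $\partial_e\Phi$ its value at $x_e=1$ minus its value at $x_e=0$, and by $\Phi^e$ its value after flipping $x_e$. Thus $\partial_e\Phi$ does not depend on $x_e$, and
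\begin{equation}\label{eq:leibniz}
\partial_e(\Phi\Psi)=\Phi\,\partial_e\Psi+\Psi^e\,\partial_e\Phi.
\end{equation}
For a bounded real function $V(\zeta,x)$, set $a_{ef}=\|\partial_e\partial_fV\|_\infty$ and $a_{efg}=\|\partial_e\partial_f\partial_gV\|_\infty$.

\begin{definition}\label{def:weak}
A sequence of such functions $V=V_n$, with sizes $N=N_n\to\infty$, is \emph{weakly interacting} if there is a constant $K$ such that, for all $n$ and $e$,
$$\|\partial_eV\|_\infty\leq K\qquad\text{and}\qquad\sum_fa_{ef}\leq K.$$
We then set $\eps=\min\big(1,\max_{e,f}(a_{ef}+\sum_ga_{efg})\big)$.
\end{definition}

No assumption is made on $\eps$, but our estimates improve when it is small. In all cases $\sum_f a_{ef}^2\leq C\eps$. Here and below, $C$ and $c$ are positive constants that do not depend on $n$.

\begin{example}
Any bounded function of $N$ independent variables has the form $V(\zeta,x)$: let $\zeta$ contain two independent copies of each variable, and let a fair bit $x_e$ select one of them. Hence sums of uniformly bounded independent variables are weakly interacting. So is $N$ times a $U$-statistic with a bounded kernel.
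\end{example}

\subsection{Tilted measures}
Let $\QQ$ be the probability measure proportional to $\E^{hV}\PP$, where $h=h_n$ is bounded. Let $\pi_e$ be the conditional probability of $\{x_e=1\}$ under $\QQ$, given all the other variables. If $p_e=\PP[x_e=1]$, then
\begin{equation}\label{eq:pi}
\pi_e=\frac{p_e\,\E^{h\partial_eV}}{1-p_e+p_e\,\E^{h\partial_eV}}.
\end{equation}
So $v_e:=\pi_e(1-\pi_e)\geq c$ and $|\partial_f\pi_e|\leq Ca_{ef}$. Conditioning on the other variables gives the integration by parts formula
\begin{equation}\label{eq:ibp}
\EE_\QQ[(x_e-\pi_e)\,\Phi]=\EE_\QQ[v_e\,\partial_e\Phi].
\end{equation}

\subsection{Non-resonance}
In the \emph{lattice case}, the $V_n$ are integer valued and $T=\pi$. In the \emph{non-lattice case}, conditions involving $T$ are required for every $T>0$. Set
$$\Gamma(\xi)=\bigg\|\Big(1+\sum_e|\E^{\I\xi\partial_eV}-1|^2\Big)^{-1}\bigg\|_{L^3(\QQ)},\qquad
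\cE(\xi)=\Gamma(\xi)+\xi\sqrt{N\eps}\;\Gamma(\xi)^{3/2}.$$

\begin{definition}\label{def:nonres}
The sequence $(V_n)$ is \emph{non-resonant} at $(h_n)$ if
$$\lim_{A\to\infty}\limsup_{n\to\infty}\sqrt N\int_{A/\sqrt N}^T\cE(\xi)\,d\xi=0.$$
\end{definition}

\begin{example}\label{ex:nonres}
Suppose that $\sum_e|\E^{\I\xi\partial_eV}-1|^2\geq cN\xi^2$ with $\QQ$-probability $1-O(N^{-3})$, uniformly for $\xi\in(0,T]$. Then $\cE(\xi)\leq C/(N\xi^2)$, and the quantity in Definition \ref{def:nonres} is $O(1/A)$. In the lattice case, it is enough that a fixed positive proportion of the $|\partial_eV|$ be equal to $1$, with this probability.
\end{example}

\section{Fluctuations of weakly interacting functionals}

\subsection{A bound on the Fourier transform}
\begin{proposition}\label{prop:fourier}
Let $(V_n)$ be weakly interacting and $(h_n)$ bounded. For every $T$, there is a constant $C$ such that $|\EE_\QQ[\E^{\I\xi V}]|\leq C\,\cE(\xi)$ for $0<\xi\leq T$.
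\end{proposition}

\begin{proof}
Expectations and norms are taken under $\QQ$. We may assume that $\cE=\cE(\xi)\leq1$. Set $\delta=\xi\sqrt{N\eps}$ and
\begin{gather*}
\omega_e=\E^{\I\xi\partial_eV}-1,\qquad\beta_e=(1+\pi_e\omega_e)\,\overline{\omega_e},\qquad \cD\Phi=\sum_e|\omega_e|\,|\partial_e\Phi|,\\
\Lambda=\sum_ev_e|\omega_e|^2,\qquad G=\frac1{1+\Lambda},\qquad M=\sum_e(x_e-\pi_e)\,\beta_e.
\end{gather*}
Note that $|\beta_e|\leq|\omega_e|\leq K\xi$, that $|\omega_f^e|\leq|\omega_f|+\xi a_{ef}$, and that $\|G\|_3\leq C\,\Gamma(\xi)$.\medskip

\emph{Step 1: two inequalities.} As a function of $x_e$, the variable $\E^{\I\xi V}$ is proportional to $1+x_e\omega_e$. It follows that $\E^{\I\xi V}\big(v_e|\omega_e|^2-(x_e-\pi_e)\beta_e\big)$ has conditional mean zero given the other variables. Its modulus is at most $C|\omega_e|$. Multiply it by $\Phi=\Phi|_{x_e=0}+x_e\,\partial_e\Phi$ and sum over $e$. This gives the first of the inequalities
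\begin{equation}\label{eq:two}
\big|\EE[\E^{\I\xi V}(\Lambda-M)\,\Phi]\big|\leq C\,\EE[\cD\Phi],\qquad|\EE[M\Phi]|\leq\EE[\cD\Phi].
\end{equation}
The second one follows from \eqref{eq:ibp}.\medskip

\emph{Step 2: the differences of $G$ and $M$.} Let $q_e=\sum_fa_{ef}(|\omega_f|+\xi a_{ef})$, which is bounded. The matrix $(a_{ef})$ is symmetric with row sums at most $K$, and $\sum_e|\omega_e|\leq C\sqrt{N\Lambda}$. Therefore
$$\sum_e|\omega_e|\,q_e\leq C\big(\Lambda+\delta\sqrt\Lambda\big).$$
By \eqref{eq:leibniz}, $|\partial_e\Lambda|\leq Cq_e$. Hence $G^e\leq CG$ and $|\partial_eG|\leq CG^2q_e$, so that
\begin{equation}\label{eq:DG}
\cD G\leq C(G+\delta G^{3/2}),\qquad\|\cD G\|_2\leq C\cE.
\end{equation}
Again by \eqref{eq:leibniz},
$$\partial_eM=\beta_e+\Theta_e+O(q_e),\qquad\text{where }\Theta_e=\sum_f(x_f-\pi_f)\,\partial_e\beta_f.$$
We claim that $\EE|\Theta_e|^2\leq C\xi^2\eps$. By \eqref{eq:pi}, $\beta_f$ is a smooth function of $\partial_fV$, whose first two derivatives are $O(\xi)$ on $[-K,K]$. Thus
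$$|\partial_e\beta_f|\leq C\xi\,a_{ef},\qquad|\partial_g\partial_e\beta_f|\leq C\xi\,(a_{efg}+a_{ef}a_{fg}).$$
The first bound proves the claim if $\eps=1$. If $\eps<1$, then
$$|\partial_g\Theta_e|\leq C\xi\Big(a_{eg}+\sum_f(a_{efg}+a_{ef}a_{fg})\Big)\leq C\xi\eps,$$
and \eqref{eq:ibp} gives $\EE|\Theta_e|^2=\sum_g\EE[v_g\,\partial_e\beta_g\,\partial_g\overline{\Theta_e}]\leq C\xi^2\eps$.

So $\Theta=(\sum_e|\Theta_e|^2)^{1/2}$ satisfies $\|\Theta\|_2\leq C\delta$. Two applications of the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:DM}
\EE[G^2\,\cD M]\leq C\,\EE\big[G+(\delta+\Theta)\,G^{3/2}\big]\leq C\cE.
\end{equation}

\emph{Step 3: conclusion.} Let $J=\|MG\|_2$. One has $\cD(MG^2)\leq C(G^2\,\cD M+|M|\,G\,\cD G)$. By \eqref{eq:DG} and \eqref{eq:DM}, its expectation is at most $C\cE(1+J)$. The second inequality of \eqref{eq:two}, with $\Phi=\overline MG^2$, then reads $J^2\leq C\cE(1+J)$. As $\cE\leq1$, we get $J^2\leq C\cE$ and $\EE[\cD(MG^2)]\leq C\cE$.

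Now write $1=G+\Lambda G$, and use the first inequality of \eqref{eq:two} with $\Phi=G$, then with $\Phi=MG^2$:
\begin{align*}
\EE[\E^{\I\xi V}]&=\EE[\E^{\I\xi V}G]+\EE[\E^{\I\xi V}MG]+O(\cE),\\
\EE[\E^{\I\xi V}MG]&=\EE[\E^{\I\xi V}MG^2]+\EE[\E^{\I\xi V}M^2G^2]+O(\cE).
\end{align*}
Hence $|\EE[\E^{\I\xi V}]|\leq\|G\|_1+J\|G\|_2+J^2+O(\cE)=O(\cE)$.
\end{proof}

\subsection{Deviations at all scales up to $O(t_n)$}
\begin{theorem}\label{thm:main}
Let $(V_n)$ be real random variables with Laplace transforms $\varphi_n$. Let $t_n\to\infty$, and let $(h_n)$ be positive and bounded, with $h_n\sqrt{t_n}\to\infty$. Assume that, for some real $b$ and some $\sigma>0$,
\begin{equation}\label{eq:R}
\frac{\varphi_n(h_n+w/\sqrt{t_n})}{\varphi_n(h_n)}\to\exp\left(bw+\frac{\sigma^2w^2}2\right)\qquad\text{for every }w\in[-1,1].
\end{equation}
Assume also one of the following conditions.
\begin{enumerate}[(a)]
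\item $(V_n)$ is weakly interacting with sizes $t_n$, and is non-resonant at $(h_n)$.
\item $V_n=X_n-t_n\eta'(h_n)$, where $(X_n)$ converges mod-$\phi$ on a strip, and $h_n$ tends to a point of this strip. The law $\phi$ is non-lattice, or has minimal lattice $\Z$ in the lattice case. Then \eqref{eq:R} is automatic.
\end{enumerate}
In the non-lattice case, one has
$$\PP[V_n\geq0]=\frac{\varphi_n(h_n)}{h_n\,\sigma\sqrt{2\pi t_n}}\,\E^{-b^2/(2\sigma^2)}\,(1+o(1)).$$
In the lattice case, the same holds with $1-\E^{-h_n}$ instead of $h_n$ in the denominator.
\end{theorem}

\begin{proof}
Let $\QQ_n$ be proportional to $\E^{h_nV_n}\PP$, and let $\chi_n$ be the characteristic function of $V_n$ under $\QQ_n$. We first check that
\begin{equation}\label{eq:F}
\lim_{A\to\infty}\limsup_{n\to\infty}\sqrt{t_n}\int_{A/\sqrt{t_n}}^T|\chi_n(\xi)|\,d\xi=0.
\end{equation}
In case (a), this follows from Proposition \ref{prop:fourier}. In case (b), the real part of $\eta(h_n+\I\xi)-\eta(h_n)$ is at most $-c\xi^2$ on $[0,T]$. This comes from Taylor's formula near $0$, and elsewhere from compactness and the assumption on $\phi$. So $|\chi_n(\xi)|\leq C\E^{-ct_n\xi^2}$, which gives \eqref{eq:F}. Taylor's formula also gives \eqref{eq:R}, with $b=0$ and $\sigma^2=\eta''(\lim h_n)$.

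The rest of the argument is classical, see for instance \cite{CS93}. By \eqref{eq:R}, the law of $V_n/\sqrt{t_n}$ under $\QQ_n$ converges to $\mathcal N(b,\sigma^2)$, whose density we denote by $\rho$. Let $f$ be continuous and integrable, with a compactly supported Fourier transform. In the non-lattice case, Fourier inversion and \eqref{eq:F} give
$$\sqrt{t_n}\;\EE_{\QQ_n}[f(V_n-a)]=\rho(a/\sqrt{t_n})\int f+o(1),$$
uniformly in $a$. The indicator function of a bounded interval lies between two such functions with arbitrarily close integrals \cite{Vaa85}. Hence, for fixed $\ell>0$ and uniformly in $a$,
$$\sqrt{t_n}\;\QQ_n[a\leq V_n<a+\ell]=\ell\,\rho(a/\sqrt{t_n})+o(1).$$
Summing over $a=j\ell$, we obtain
\begin{align*}
\frac{\PP[V_n\geq0]}{\varphi_n(h_n)}=\EE_{\QQ_n}\big[\E^{-h_nV_n}\mathbf 1_{V_n\geq0}\big]
&=\frac{\ell\,\E^{O(\ell)}}{\sqrt{t_n}}\sum_{j\geq0}\E^{-h_nj\ell}\big(\rho(j\ell/\sqrt{t_n})+o(1)\big)\\
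&=\frac{\ell\,\E^{O(\ell)}}{\sqrt{t_n}\,(1-\E^{-h_n\ell})}\,(\rho(0)+o(1)),
\end{align*}
where the last step uses $h_n\sqrt{t_n}\to\infty$. It remains to let $\ell\to0$. In the lattice case, inversion on $[-\pi,\pi]$ gives $\sqrt{t_n}\,\QQ_n[V_n=j]=\rho(j/\sqrt{t_n})+o(1)$ uniformly in $j$. The same computation applies, with $\ell=1$ and without the factor $\E^{O(\ell)}$.
\end{proof}

Case (b) gives back \eqref{eq:FMN}. With $h_n\to0$, it also shows that the absolute continuity of $\phi$ is not needed in \cite[Theorem 4.8]{FMN13}. The new content is in case (a).

\begin{corollary}\label{cor:real}
Let $(X_n)$ be weakly interacting with sizes $t_n$. Suppose that it is real mod-convergent with parameters $t_n$ and non-resonant, at some $h>0$. In the non-lattice case,
$$\PP[X_n\geq t_n\eta'(h)]=\frac{\E^{-t_n(h\eta'(h)-\eta(h))}}{h\sqrt{2\pi t_n\eta''(h)}}\,
\exp\left(\sqrt{t_n}\,\eta_1(h)-\frac{\eta_1'(h)^2}{2\eta''(h)}\right)\psi(h)\,(1+o(1)).$$
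In the lattice case, if $t_n\eta'(h)\in\Z$, the factor $1/h$ becomes $1/(1-\E^{-h})$.
\end{corollary}

\begin{proof}
The variables $X_n-t_n\eta'(h)$ satisfy \eqref{eq:R} with $b=\eta_1'(h)$ and $\sigma^2=\eta''(h)$.
\end{proof}

\section{Real mod-convergence from loop equations}\label{sec:loop}
To apply Theorem \ref{thm:main} to random graphs, we need real Laplace transforms up to a factor $1+o(1)$. The plan is to prove a rough concentration bound, to solve a hierarchy of equations for the moments, and to integrate over a coupling constant. This plan is borrowed from the study of Coulomb gases, see \cite{BGK15}. For the two-star model, corrections to the free energy have been computed in the physics literature, see \cite{AE25}.

\subsection{Graph polynomials}\label{subsec:poly}
From now on, $e$ runs over the $N=\binom n2$ edges of $K_n$, and there is no variable $\zeta$. Let $r\in(0,1)$, and denote by $\PP_r$ the law of $G(n,r)$. Set
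$$v=r(1-r),\qquad y_e=x_e-r,\qquad y^A=\prod_{e\in A}y_e.$$
Graphs are identified with their edge sets, so isolated vertices are discarded and $|F|$ is the number of edges of $F$. We write $S_j$ for the star with $j$ edges, and $2K_2$ for two disjoint edges. Let $\tau_F$ be the average of $y^{\iota(F)}$ over the injections $\iota$ of the vertex set of $F$ into $[n]$, with $\tau_\emptyset=1$. Up to normalisation, this is the orthogonal basis used by Janson \cite{Jan94}.

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We set $I_r(W)=\iint I_r(W(s,s'))\,ds\,ds'$, and $t(F,W)=\int\prod_{ij\in F}W(s_i,s_j)\prod_i ds_i$. The latter notation is also used for signed kernels.

\begin{definition}
A \emph{graph polynomial} is a finite sum $U=N\sum_F\mathsf u_F(1/n)\,\tau_F$, where the real functions $\mathsf u_F$ are smooth near $0$. We write $u_F=\mathsf u_F(0)$ for its \emph{leading coefficients}, and $u_F'=\mathsf u'_F(0)$. The polynomial is \emph{null} if $u_\emptyset=u_{K_2}=0$. It is \emph{stable} if it is null and if, for some $\kappa\in(0,1)$,
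$$\cU(W):=\sum_Fu_F\,t(F,W-r)\leq\kappa\,I_r(W)\qquad\text{for every graphon }W.$$
\end{definition}

We set $Z(U)=\EE_r[\E^U]$, and we denote by $\QQ_U$ and $\EE_U$ the probability and the expectation with density $\E^U/Z(U)$ with respect to $\PP_r$. Let
$$\alpha=v\,u_{S_2},\qquad\gamma=2v\,(u_{S_2}+u_{2K_2}).$$

\begin{theorem}\label{thm:free}
Let $U$ be stable. Then $\alpha,\gamma<1$, and for every $L\geq1$,
$$\log Z(U)=n\,B(U)+\sum_{j=0}^{L-1}\frac{C_j(U)}{n^j}+O(n^{-L}),$$
where
\begin{equation}\label{eq:B}
B(U)=\frac{u'_\emptyset}2-\frac{\log(1-\alpha)+\alpha}2+\frac34\,v^3\,u_{K_3}^2.
\end{equation}
Each $C_j(U)$ is an analytic function of $r$ and of finitely many Taylor coefficients of the $\mathsf u_F$.
\end{theorem}

All the estimates of this section are uniform when $\kappa$ and the list of graphs $F$ are fixed, $r$ stays in a compact subset of $(0,1)$, and the $\mathsf u_F$ and each of their derivatives stay bounded on a fixed neighbourhood of $0$. We begin with some elementary facts.\medskip

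\emph{Differences.} If distinct edges $e_1,\dots,e_j$ span $\nu$ vertices, counting injections gives $|\partial_{e_1}\cdots\partial_{e_j}U|\leq Cn^{2-\nu}$. So graph polynomials are weakly interacting, with $\eps=O(1/n)$. Moreover,
\begin{equation}\label{eq:rooted}
\partial_eU=\sum_F\mathsf u_F(1/n)\sum_{f\in F}\tau_{F,f}(e),
\end{equation}
where the \emph{rooted average} $\tau_{F,f}(e)$ is the average of $y^{\iota(F-f)}$ over the injections with $\iota(f)=e$. The vertices of $F$ outside $f$ are called \emph{free}. Each edge of $F-f$ has a free endpoint, and each free vertex lies on such an edge. In an unrooted average $\tau_F$, all vertices are free.\medskip

\emph{Products.} Consider a product of unrooted averages. Alternatively, consider a product of averages rooted at the same edge $e$, multiplied by $y^{F_0-e}$ for a fixed graph $F_0\subset K_n$ containing $e$. In both cases we have an average over independent injections. We sort these by their \emph{pattern}, which records the coincidences of the free vertices with each other and with the vertices of $F_0$. The \emph{defect} of a pattern is the number of free vertices, minus the number of their distinct images outside $F_0$. There is exactly one pattern of defect $0$. The probability of a pattern of defect $j$ is a rational function of $n$, equivalent to $n^{-j}$. Repeated edges are reduced by the relation $y_e^2=v+(1-2r)y_e$, and a constant term can appear only if every edge is repeated.

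Consequently, if $U$ and $\widetilde U$ are graph polynomials, so are $U\widetilde U/N$, $\sum_e\partial_eU$ and $\sum_e(\partial_eU)^2$. The functional attached to the first one is $\cU\,\widetilde\cU$. In a product of two or more $\tau_F$ with $F\neq\emptyset$, the leading term is indexed by a disconnected graph. The constant term of such a product is $O(n^{-2})$, since repeating an edge requires defect at least $2$.

\begin{lemma}\label{lem:stable}
Let $U$ be stable, and set $P(z)=\frac12\sum_{j\geq2}u_{S_j}z^j$. Then $P(a-r)\leq\kappa I_r(a)$ for $a\in[0,1]$, and $\alpha,\gamma\leq\kappa$. If $R$ is null, then $U+sR$ is stable for $|s|$ small enough.
\end{lemma}

\begin{proof}
Let $W(s,s')$ be equal to $a$ if $\min(s,s')<\delta$, and to $r$ otherwise. Then $\cU(W)=2\delta P(a-r)+O(\delta^2)$ and $I_r(W)=(2\delta-\delta^2)I_r(a)$. Letting $\delta\to0$ gives the first claim. Since $I_r(r+z)\sim z^2/(2v)$ as $z\to0$, it follows that $\alpha\leq\kappa$. The constant graphons $r+z$ give $\gamma\leq\kappa$ in the same way. The last claim follows from
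\begin{equation}\label{eq:pinsker}
|t(F,W-r)|\leq\|W-r\|_2^2\leq\tfrac12\,I_r(W)\qquad\text{for }|F|\geq2,
\end{equation}
which is a consequence of the Cauchy-Schwarz and Pinsker inequalities.
\end{proof}

\subsection{A priori bounds}
Fix a stable $U$. We use the notation of Section \ref{sec:prelim} for the measure $\QQ_U$. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-L})$ for every $L$.

\begin{proposition}\label{prop:apriori}
If $R$ is null, then $\max_e|\partial_eR|\leq Cn^{-2/5}$ with overwhelming probability under $\QQ_U$.
\end{proposition}

Conditioning on all but a few vertices, as in Step 2 below, is a cavity argument; one was used for ferromagnetic models in \cite{BNN24}. The next lemma is a form of Chatterjee's concentration of mean-field equations \cite{Cha07,CD10}.

\begin{lemma}\label{lem:replace}
Let $f_1,\dots,f_l$ be distinct edges, with $l\leq n$. Let $g_1,\dots,g_l$ be real functions with $|g_i|\leq1$ and $|\partial_{f_j}g_i|\leq C/n$ for all $i,j$. Then $S=\sum_i(x_{f_i}-\pi_{f_i})\,g_i$ satisfies $|S|\leq n^{3/5}$ with overwhelming probability.
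\end{lemma}

\begin{proof}
One has $|S|\leq n$ and $|\partial_{f_i}S|\leq C$. By \eqref{eq:ibp}, for every integer $q\geq1$,
$$\EE_U[S^{2q}]=\sum_i\EE_U\big[v_{f_i}\,\partial_{f_i}(g_iS^{2q-1})\big]\leq C_q\,n\;\EE_U\big[(|S|+1)^{2q-2}\big].$$
Hence $\|S\|_{2q}=O(\sqrt n)$, and Markov's inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
\emph{Step 1: the cut norm.} Set $y_{aa}=0$ and $\|y\|_\square=n^{-2}\max_{A,A'\subset[n]}|\sum_{a\in A,\,a'\in A'}y_{aa'}|$. We use the large deviation principle of \cite[Theorem 2.3]{CV11}, in the form given by Varadhan's lemma. If $\mathcal T$ is a linear combination of densities $t(F,\cdot)$, and $W_n$ is the step graphon of $G(n,r)$, then
$$N^{-1}\log\EE_r[\E^{N\mathcal T(W_n)}]\to\sup_W\,(\mathcal T(W)-I_r(W)).$$
Since $U=N\,\cU(W_n)+O(n)$, stability gives $Z(U/\kappa)=\E^{o(n^2)}$. This is uniform in the parameters. Indeed, along a subsequence on which $r$ and the $u_F$ converge, replacing them by their limits preserves stability and costs a factor $\E^{o(n^2)}$.

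By Jensen's inequality, $Z(U)\geq\E^{-Cn}$. For fixed $\delta>0$, the inequalities of H\"older and Hoeffding then give, for $n$ large,
$$\QQ_U[\|y\|_\square>\delta]\leq\E^{Cn}\,Z(U/\kappa)^\kappa\;\PP_r[\|y\|_\square>\delta]^{1-\kappa}\leq\E^{-c_\delta n^2}.$$

\emph{Step 2: degrees and codegrees.} Fix two vertices $a\neq b$. Condition on the restriction $y'$ of $y$ to the edges that avoid $a$ and $b$, and assume that $\|y'\|_\square\leq\delta$. This is implied by $\|y\|_\square\leq\delta$. Let $d'_a$, $d'_b$ and $d'_{ab}$ be the averages of $y_{aw}$, $y_{bw}$ and $y_{aw}y_{bw}$ over $w\notin\{a,b\}$. We claim that
\begin{equation}\label{eq:cavity}
U=U_0(y')+(n-2)\big(P(d'_a)+P(d'_b)\big)+O(\delta n+1).
\end{equation}
The term $F=K_2$ contributes $O(1)$ beyond a function of $y'$. In $N\tau_F$ with $|F|\geq2$, the injections that hit both $a$ and $b$ contribute $O(1)$. Those that send a given vertex $z$ to $a$ and avoid $b$ have total weight $n/2+O(1)$. If $F$ is a star $S_j$ centred at $z$, their average is $(d'_a)^j+O(1/n)$. Otherwise, some edge of $F$ avoids $z$, and we sum first over the images of its endpoints. We get a sum $\sum_{i,j}y'_{ij}\,g(i)\,\tilde g(j)$ with $|g|,|\tilde g|\leq1$, whose modulus is at most $4\delta n^2$. So their average is $O(\delta)$. This proves \eqref{eq:cavity}.

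Under $\PP_r$, the variables $d'_a$ and $d'_b$ are independent. Each value $z$ of $d'_a$ has probability at most $\E^{-(n-2)I_r(r+z)}$, so $\EE_r[\E^{(n-2)P(d'_a)/\kappa}]\leq n$ by Lemma \ref{lem:stable}. Also $\EE_r[P(d'_a)]=O(1/n)$. Let $\mathcal B$ be the event that $\max(|d'_a|,|d'_b|,|d'_{ab}|)>\delta'$. The same three inequalities as in Step 1 give
$$\QQ_U[\mathcal B\mid y']\leq\E^{C(\delta n+1)}\,n^2\,\big(6\,\E^{-(n-2)\delta'^2/2}\big)^{1-\kappa}.$$
For any $\delta'>0$, this is exponentially small if $\delta$ is chosen small enough.

Now consider $\tau_{F,f}(e)$ with $|F|\geq2$. If two free vertices are adjacent, it is $O(\|y\|_\square)$, as above. Otherwise, averaging first over one free vertex bounds it by $\max(|d'_a|,|d'_b|,|d'_{ab}|)+O(1/n)$, where $e=\{a,b\}$. By \eqref{eq:pi} and \eqref{eq:rooted}, the quantity
$$\Delta=\max_e|\pi_e-r|$$
is therefore smaller than any given positive constant, with overwhelming probability.\medskip

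\emph{Step 3: bootstrap.} In a rooted average, choose an edge $f'$ of $F-f$ and a free endpoint $z$ of $f'$, and fix the images of all the other vertices. As $\iota(z)$ varies, $\iota(f')$ runs over distinct edges, and none of them occurs in the other factors. By Lemma \ref{lem:replace} and a union bound, we can replace $y_{\iota(f')}$ by $\pi_{\iota(f')}-r$ in the average, with an error $O(n^{-2/5})$. The new factor has differences $O(1/n)$, so the lemma allows the same operation on a second edge. Thus, with overwhelming probability and for all $e$,
\begin{equation}\label{eq:boot}
\tau_{F,f}(e)=\begin{cases}O(\Delta+n^{-2/5})&\text{if }|F|=2,\\O(\Delta^2+n^{-2/5})&\text{if }|F|\geq3.\end{cases}
\end{equation}
Let $d_a$ be the average of $y_{ab}$ over $b\neq a$, and let $\bar d$ be the average of the $d_a$. Write $\approx$ for equality up to $O(\Delta^2+n^{-2/5})$. By \eqref{eq:pi}, $|\partial_eU|\leq C\Delta$ and $\pi_e-r\approx v\,\partial_eU$. So \eqref{eq:rooted}, \eqref{eq:boot} and Lemma \ref{lem:replace} give
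$$\pi_{ab}-r\approx\alpha\,(d_a+d_b)+(\gamma-2\alpha)\,\bar d,\qquad d_a\approx\frac1{n-1}\sum_{b\neq a}(\pi_{ab}-r).$$
Hence $(1-\alpha)d_a\approx(\gamma-\alpha)\bar d$, and averaging over $a$ gives $(1-\gamma)\bar d\approx0$. As $\alpha,\gamma\leq\kappa<1$, we get $\bar d\approx0$, then $d_a\approx0$, and finally $\Delta\leq C(\Delta^2+n^{-2/5})$. By Step 2, we may assume that $C\Delta\leq1/2$, and then $\Delta=O(n^{-2/5})$. The proposition follows from \eqref{eq:boot}, applied to the graphs that occur in $R$.
\end{proof}

\subsection{Expansion of the moments}
Set $\mom F=\EE_U[\tau_F]$. By symmetry, this is also $\EE_U[y^F]$ for any copy of $F$ in $K_n$.

\begin{proposition}\label{prop:moments}
For $F\neq\emptyset$ and $L\geq1$, one has $\mom F=\sum_{j=1}^{L-1}\mom F_j\,n^{-j}+O(n^{-L})$. The $\mom F_j$ are polynomials in $r$, in the Taylor coefficients of the $\mathsf u_{F'}$, and in $(1-\alpha)^{-1}$ and $(1-\gamma)^{-1}$. Moreover,
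$$\mom{S_2}_1=\frac{v\alpha}{1-\alpha},\qquad\mom{K_3}_1=3v^3u_{K_3},\qquad\mom{K_2}_1=\frac{v\,u'_{K_2}}{1-\gamma}+\mu,$$
where $\mu$ depends only on $r$ and on the leading coefficients of $U$. All the other $\mom F_1$ vanish.
\end{proposition}

\begin{proof}
\emph{Step 1: large graphs.} Let $m_0\geq1$ bound the number of edges of the graphs that occur in $U$. Given the edges outside $F$, the conditional law has density $\E^q/\EE_r[\E^q]$ with respect to $\PP_r$. Here $q=\sum_Aq_A\,y^A$, and the sum runs over $A\subset F$ with $1\leq|A|\leq m_0$. One has $q_A=O(1/n)$ for $|A|\geq2$, and $q_{\{e\}}=\partial_eU+O(1/n)$. So $\|q\|_\infty=O(n^{-2/5})$ with overwhelming probability. Since $\EE_r[y^Fq^j]=0$ for $j<|F|/m_0$, expanding the exponential gives
\begin{equation}\label{eq:decay}
\mom F=O\big(n^{-2|F|/(5m_0)}\big).
\end{equation}

\emph{Step 2: loop equations.} Fix $e\in F$. Then $\mom F=\EE_U[(\pi_e-r)\,y^{F-e}]$. Replace $\pi_e-r$ by its Taylor polynomial $v\,\partial_eU+\cdots$ of degree $3L$ in $\partial_eU$, whose coefficients are polynomials in $r$. By Proposition \ref{prop:apriori}, the error is $O(n^{-L})$. Using \eqref{eq:rooted} and sorting by patterns, we get a finite sum
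$$\mom F=\sum_{F'}A_{F,F'}(1/n)\,\mom{F'}+O(n^{-L}),$$
with smooth coefficients $A_{F,F'}$.

Write $F'\succ F$ if $F'$ has more edges than $F$, or as many edges and more vertices. Only the patterns of defect $0$ and the leading coefficients of $U$ contribute to $A_{F,F'}(0)$. As $U$ is null, each factor $\partial_eU$ then adds at least one edge to $F-e$, so $|F'|\geq|F|$. Equality can only come from the terms $S_2$ and $2K_2$ of $v\,\partial_eU$. They give weight $\alpha$ to each of the two graphs obtained by moving one end of $e$ to a new vertex, and weight $\gamma-2\alpha$ to the graph obtained by moving both ends. Moving an end which is a leaf of $F$ preserves the isomorphism class. Moving any other end increases the number of vertices. Therefore
\begin{equation}\label{eq:loop}
(1-\lambda)\mom F=\sum_{F'\succ F}A_{F,F'}(0)\mom{F'}+\sum_{F'}\big(A_{F,F'}(\tfrac1n)-A_{F,F'}(0)\big)\mom{F'}+O(n^{-L}),
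\end{equation}
where $\lambda$ is $0$, $\alpha$ or $\gamma$ according to whether $e$ contains $0$, $1$ or $2$ leaves. In all cases $1-\lambda\geq1-\kappa$.

We prove by induction on $L\geq0$ that every $\mom F$ has an expansion with error $O(n^{-L})$. This is trivial for $L=0$. Suppose that it holds for $L-1$. Then the second sum in \eqref{eq:loop} has an expansion with error $O(n^{-L})$. By \eqref{eq:decay}, $\mom F=O(n^{-L})$ for all but finitely many graphs. The remaining ones are treated in decreasing order for $\succ$, using \eqref{eq:loop}. This recursion gives coefficients of the stated form. With $L=1$, it shows that $\mom F=O(1/n)$ for $F\neq\emptyset$.\medskip

\emph{Step 3: the first order.} The coefficient of $1/n$ in \eqref{eq:loop} is
\begin{equation}\label{eq:first}
(1-\lambda)\mom F_1=\sum_{F'\succ F}A_{F,F'}(0)\mom{F'}_1+A'_{F,\emptyset}(0).
\end{equation}
A pattern contributes to $A_{F,\emptyset}$ only if all its edges are repeated, so every free vertex must take part in a coincidence. At order $1/n$, this leaves three possibilities.
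\begin{itemize}
\item There is no free vertex. Then $F=K_2$, and the contribution is $v\,u'_{K_2}$.
\item There is one free vertex, and it lands on a vertex of $F$. Then $F=S_2$, with contribution $v\alpha$, or $F=K_3$, with contribution $3v^3u_{K_3}$.
\item There are two free vertices, with the same image outside $F$. Then $F=K_2$, and the contribution depends only on $r$, $u_{S_2}$ and $u_{K_3}$.
\end{itemize}
Descending induction in \eqref{eq:first} gives $\mom F_1=0$ if $|F|\geq3$ and $F\neq K_3$, and then the value of $\mom{K_3}_1$. If $|F|=2$, then $F$ has a leaf outside $e$. It remains a leaf in the patterns of defect $0$, so $A_{F,K_3}(0)=0$. Hence $(1-\gamma)\mom{2K_2}_1=0$ and $(1-\alpha)\mom{S_2}_1=v\alpha$. Finally, \eqref{eq:first} for $F=K_2$ gives the last formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The polynomials $sU$ with $s\in[0,1]$ are stable, with the same $\kappa$. One has
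$$\log Z(U)=\int_0^1\EE_{sU}[U]\,ds=N\sum_F\mathsf u_F(1/n)\int_0^1\EE_{sU}[\tau_F]\,ds.$$
Proposition \ref{prop:moments} applies uniformly in $s$. It gives the expansion and the analyticity of its coefficients. The term of order $n^2$ vanishes, and the coefficient of $n$ is
$$\frac{u'_\emptyset}2+\frac12\int_0^1\left(\frac{s\alpha^2}{1-s\alpha}+3s\,v^3u_{K_3}^2\right)ds,$$
which is \eqref{eq:B}.
\end{proof}

\section{Large deviations of subgraph counts in Erd\H{o}s-R\'enyi graphs}\label{sec:graphs}
Fix $p\in(0,1)$, and a graph $H$ with $k$ vertices, $m$ edges and maximal degree $d\geq2$. Let $s_H$ and $t_H$ be the numbers of subgraphs of $H$ isomorphic to $S_2$ and to $K_3$. For $r\in(0,1)$, set
$$\theta=\log\frac{r(1-p)}{p(1-r)},\qquad
\kappa_d(p,r)=\theta\sup_{a\in[0,1],\ a\neq r}\frac{a^d-r^d-d\,r^{d-1}(a-r)}{d\,r^{d-1}\,I_r(a)}.$$
The ratio extends continuously to $a=r$, so $\kappa_d$ is continuous.

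Chatterjee and Varadhan \cite{CV11} reduced the logarithmic asymptotics of the upper tail of $X_H$ to a variational problem. For $d$-regular $H$ and $r>p$, Lubetzky and Zhao \cite[Theorem 1.1]{LZ15} proved that the rate is $I_p(r)$ exactly when $(r^d,I_p(r))$ lies on the convex minorant of $z\mapsto I_p(z^{1/d})$. This region is the \emph{replica symmetric phase}. Since $I_p(a)=I_p(r)+\theta(a-r)+I_r(a)$, it is the region $\kappa_d(p,r)\leq1$. As $\kappa_d$ is strictly decreasing in $p$, its boundary curve is $\kappa_d(p,r)=1$.

Let $\mathcal S$ be the set of the $r\in(0,1)$ that satisfy at least one of the following conditions:
\begin{enumerate}[(i)]
\item $r>p$ and $\kappa_d(p,r)<1$;
\item $r<p$ and $H$ has the Sidorenko property, that is, $t(H,W)\geq(\iint W)^m$ for every graphon $W$ (this holds for trees, even cycles and complete bipartite graphs \cite{Sid93});
\item $|\theta|\sum_{j=2}^m\binom mj\,r^{1-j}<2m$.
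\end{enumerate}
It is an open set, and it contains $p$ by (iii).

\begin{theorem}\label{thm:graphs}
There is a positive analytic function $\psi_H$ on $\mathcal S$, with $\psi_H(p)=1$, which has the following property. Suppose that $r=r_n>p$ stays in a compact subset of $\mathcal S$, and that $n|r-p|\to\infty$. Then
$$\PP\big[X_H\geq n^{\downarrow k}r^m\big]=\frac{\exp\big(-N I_p(r)+n\,B_H(p,r)\big)}{|\theta|\sqrt{2\pi N\,r(1-r)}}\;\psi_H(r)\,(1+o(1)),$$
where $N=\binom n2$ and
$$B_H(p,r)=-\frac{\log(1-\alpha)+\alpha}2+\frac{3\,\theta^2\,t_H^2\,(1-r)^3}{4\,m^2\,r},\qquad\alpha=\frac{\theta\,(1-r)\,s_H}m.$$
If $r<p$ instead, the same formula gives $\PP[X_H\leq n^{\downarrow k}r^m]$.
\end{theorem}

Let $\delta=(r/p)^m-1$ be the relative deviation. The theorem compares with earlier results as follows.
\begin{itemize}
\item Equivalents were known for $n^{-1}\ll|\delta|\ll n^{-1/2}$, by \cite[Theorem 10.1]{FMN13}; see also \cite[Theorem 1.9]{GGS20}. The recent paper \cite{LLL26} gives error terms and extends them to exponential random graphs. Its relative error tends to $0$ in the same range.
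\item For $n^{-1}\ll\delta\ll1$, Goldschmidt, Griffiths and Scott \cite[Theorem 1.11]{GGS20} computed the logarithm of the probability, up to an error $o(\delta^2n)+O(\log n)$. Their term of order $\delta^2n$ is the leading term of $nB_H(p,r)$ as $r\to p$. Our error on the logarithm is $o(1)$.
\item For fixed $\delta$, the results of \cite{CD10,CV11,LZ15} identify the term $NI_p(r)$. For upper tails of regular graphs, our range is optimal up to its boundary, since the exponent is different when $\kappa_d(p,r)>1$.
\end{itemize}

\subsection{A change of variable}
The rate function $z\mapsto I_p(z^{1/m})$ need not be convex in the range (i), so tilting by $X_H$ is not sufficient. We tilt by a polynomial in $X_H$ instead. This is suggested by the Hamiltonians with a power of a subgraph density that are studied in \cite{LZ15}. Set
$$Y=N\,\frac{X_H/n^{\downarrow k}-r^m}{m\,r^{m-1}}=\frac Nm\sum_{\emptyset\neq A\subset H}r^{1-|A|}\,\tau_A,\qquad z(W)=\frac{t(H,W)-r^m}{m\,r^{m-1}}.$$
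Let $g$ be a polynomial with $g(0)=0$ and $g'(0)=1$, and define
$$V=N\,g(Y/N),\qquad R=V-\sum_ey_e,\qquad U=\theta R.$$
By Section \ref{subsec:poly}, $V$ is a graph polynomial, and its coefficients $\mathsf c_F$ satisfy
\begin{equation}\label{eq:coeff}
c_\emptyset=c'_\emptyset=0,\qquad c_{K_2}=1,\qquad c_{S_2}=\frac{s_H}{mr}>0,\qquad c_{K_3}=\frac{t_H}{mr^2}.
\end{equation}
So $R$ and $U$ are null, and $\cU(W)=\theta\big(g(z(W))-\iint(W-r)\big)$.

\begin{lemma}\label{lem:g}
For $r$ in a neighbourhood of any given point of $\mathcal S$, one can choose $g$ and $\kappa$ independent of $r$, in such a way that $U$ is stable and $V$ has the same sign as $Y$.
\end{lemma}

\begin{proof}
In cases (ii) and (iii), take $g(z)=z$. In case (ii), convexity gives $z(W)\geq\iint(W-r)$, so $\cU\leq0$. In case (iii), stability follows from \eqref{eq:pinsker}.

In case (i), we use Finner's inequality $t(H,W)\leq(\iint W^d)^{m/d}$, as in \cite{LZ15}; see \cite{Fin92}. With $g_0(z)=\frac rd\big((1+mz/r)^{d/m}-1\big)$, it reads
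$$g_0(z(W))\leq\frac{\iint W^d-r^d}{d\,r^{d-1}}.$$
The values of $z(W)$ and of $Y/N$ lie in a compact interval $\mathcal J$ with left endpoint $-r/m$. On $\mathcal J$, the function $g_0(z)/z$ is continuous, positive and equal to $1+O(|z|)$. So $\E^{-C|z|}\leq g_0(z)/z\leq1+C|z|$ on $\mathcal J$, locally uniformly in $r$. Choose $z_0>\max\mathcal J$ and an integer $j\geq Cz_0$, and set
$$g(z)=z\,(1-z/z_0)^j.$$
On $\mathcal J$, this polynomial has the sign of $z$. Moreover, $g(z)/z\leq\E^{-Cz}$ for $z>0$, and $g(z)/z\geq1+C|z|$ for $z<0$. Hence $g\leq g_0$ on $\mathcal J$, and $\cU(W)\leq\kappa_d(p,r)\,I_r(W)$.
\end{proof}

We fix such a $g$. The density of $\PP_p$ with respect to $\PP_r$ is $\exp(-NI_p(r)-\theta\sum_ey_e)$. So the tilt of $\PP_p$ by $\E^{\theta V}$ is $\QQ_U$, and
\begin{equation}\label{eq:laplace}
\EE_p\big[\E^{(\theta+w/\sqrt N)V}\big]=\E^{-NI_p(r)}\,Z(U_w),\qquad\text{where }U_w=U+\frac{w}{\sqrt N}\,V.
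\end{equation}

\subsection{Non-resonance of subgraph counts}
By Proposition \ref{prop:apriori}, all the $\partial_eV=1+\partial_eR$ are close to $1$. To handle the frequencies near $2\pi\Z$, we need a lower bound on their spread
$$\Sigma=\sum_e(\partial_eR)^2-\frac1N\Big(\sum_e\partial_eR\Big)^2=\min_{a}\sum_e(a+\partial_eR)^2.$$

\begin{lemma}\label{lem:spread}
With overwhelming probability under $\QQ_U$, one has $\Sigma\geq cn$.
\end{lemma}

\begin{proof}
By Section \ref{subsec:poly}, $\Sigma$ is a null graph polynomial. Its coefficients that enter \eqref{eq:B} are
$$\Sigma_{S_2}=2c_{S_2}^2,\qquad\Sigma_{K_3}=0,\qquad\Sigma'_\emptyset=2v\,c_{S_2}^2+9v^2c_{K_3}^2.$$
Indeed, the subtracted term is a product of unrooted averages, and it contributes to none of them. In $\sum_e(\partial_eR)^2$, a leading term is the union of two non-empty graphs, which share at most the two endpoints of $e$ and do not contain $e$. It is never a triangle. It is an $S_2$ only for two single edges attached to the same endpoint of $e$. A constant term of order $1/n$ comes from two identical rooted graphs, each with one free vertex. These are the squares of $c_{S_2}d'_a$, $c_{S_2}d'_b$ and $3c_{K_3}d'_{ab}$, where $e=\{a,b\}$.

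By \eqref{eq:B}, we get
$$\varrho:=\frac d{ds}B(U+s\Sigma)\Big|_{s=0}=\frac{v\,c_{S_2}^2}{1-\alpha}+\frac92\,v^2c_{K_3}^2>0.$$
For a small fixed $s>0$, the polynomial $U-s\Sigma$ is stable by Lemma \ref{lem:stable}. Theorem \ref{thm:free} then gives $\EE_U[\E^{-s\Sigma}]=Z(U-s\Sigma)/Z(U)\leq C\E^{-3s\varrho n/4}$. Hence $\QQ_U[\Sigma\leq\varrho n/2]\leq C\E^{-s\varrho n/4}$.
\end{proof}

\begin{proposition}\label{prop:nonres}
The sequence $V$ is non-resonant at $\theta$, in the non-lattice sense.
\end{proposition}

\begin{proof}
We work on the event where $\max_e|\partial_eR|\leq Cn^{-2/5}$ and $\Sigma\geq cn$, which has overwhelming probability. For $\xi\in(0,T]$, write $\xi=2\pi j+\xi'$ with $j\in\Z$ and $\xi'\in(-\pi,\pi]$. For $n$ large, $|\xi'+\xi\,\partial_eR|\leq4$, so
$$\sum_e|\E^{\I\xi\partial_eV}-1|^2\geq c\sum_e(\xi'+\xi\,\partial_eR)^2.$$
If $\xi\leq\pi$, the right-hand side is at least $cN\xi^2$, and Example \ref{ex:nonres} applies to this range. If $\xi>\pi$, it is at least $c\,\xi^2\Sigma\geq cn$. It is also at least $cN\xi'^2$ when $|\xi'|\geq n^{-1/3}$. Since $\sqrt{N\eps}=O(\sqrt n)$,
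$$\int_\pi^T\cE(\xi)\,d\xi\leq C\,\frac{n^{-1/3}}n+C\int_{n^{-1/3}}^\pi\left(\frac1{n^2\xi'^2}+\frac{\sqrt n}{n^3\xi'^3}\right)d\xi'=O(n^{-4/3}),$$
which is $o(N^{-1/2})$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:graphs}}
By passing to subsequences, we may assume that $r_n$ converges to a point of $\mathcal S$. Take $g$ as in Lemma \ref{lem:g}. Since $1/\sqrt N$ is a smooth function of $1/n$, equivalent to $\sqrt2/n$, the variable $U_w$ of \eqref{eq:laplace} is a graph polynomial. It has the same leading coefficients as $U$, so it is stable. Its coefficient $u'_{K_2}$ is that of $U$, plus $\sqrt2\,w$. By \eqref{eq:coeff} and Proposition \ref{prop:moments}, uniformly for $|w|\leq1$,
$$\frac d{dw}\log Z(U_w)=\frac{\EE_{U_w}[V]}{\sqrt N}=b+\frac{v\,w}{1-\gamma}+O\!\left(\frac1n\right),$$
where
$$b=\frac{\mom{K_2}_1+c_{S_2}\mom{S_2}_1+c_{K_3}\mom{K_3}_1}{\sqrt2}$$
is computed under $\QQ_U$. The quantities $b$ and $\sigma^2=v/(1-\gamma)$ are continuous in $r$. Integrating in $w$ therefore gives \eqref{eq:R}, with $t_n=N$.

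By Proposition \ref{prop:nonres}, case (a) of Theorem \ref{thm:main} applies with $h_n=|\theta|$, to $V$ if $r>p$ and to $-V$ if $r<p$. The condition $h_n\sqrt N\to\infty$ is our assumption $n|r-p|\to\infty$. By Lemma \ref{lem:g}, the events $\{\pm V\geq0\}$ are the two tails in the statement. By \eqref{eq:laplace} and Theorem \ref{thm:free},
$$\EE_p[\E^{\theta V}]=\exp\big(-NI_p(r)+n\,B(U)+C_0(U)+o(1)\big),$$
and $B(U)=B_H(p,r)$ by \eqref{eq:B} and \eqref{eq:coeff}. This proves the formula, with
$$\psi_H(r)=\sqrt{1-\gamma}\;\exp\left(C_0(U)-\frac{(1-\gamma)\,b^2}{2v}\right).$$
This expression is positive, and analytic on each neighbourhood where $g$ is fixed. It does not depend on $g$, because for fixed $r\neq p$ it is determined by the asymptotics of the probability. At $r=p$, one has $U=0$, so $\psi_H(p)=1$. \qed

\begin{example}
Let $T_n$ be the number of triangles in $G(n,p)$. By \cite[Theorem 1.1]{LZ15}, the phase boundary is $p=\big(1+(r^{-1}-1)^{1/(1-2r)}\big)^{-1}$, and this function of $r$ is at most $1/(1+\E^2)$. So for all $r>p>1/(1+\E^2)$, there is a constant $c(p,r)>0$ such that
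$$\PP\left[T_n\geq\binom n3r^3\right]\sim\frac{c(p,r)}n\;\E^{-\binom n2I_p(r)}
\left(\frac{\exp\big(\frac{\theta^2(1-r)^3}{6r}-\theta(1-r)\big)}{1-\theta(1-r)}\right)^{n/2}.$$
The denominator vanishes at the tip $(p,r)=(1/(1+\E^2),1/2)$ of the phase boundary. The formula therefore cannot extend to the closed phase.
\end{example}

\end{document}
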